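\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\nn{\nonumber}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Feedback Capacity\\ of NOST Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Noisy Output is the STate (NOST) channel, each state is drawn at random given the last channel output. Shemuel, Sabag and Permuter showed that the feedback capacity of a connected NOST channel is $\max I(X;Y|Y')$ without state information, and $\max I(U;Y|Y')$ with causal state information at the encoder, where the previous output $Y'$ has the same distribution as $Y$. We prove both formulas by one short argument. Beyond elementary inequalities, it uses only the ergodic theorem for finite irreducible Markov chains. We also show that the cardinality bound on $U$ stated with the second formula needs a correction: it allows $13$ letters for a channel that requires $16$. We prove a corrected bound, and show that the original one holds if the input map may depend on the previous output.
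\end{abstract}

\section{Introduction}
\IEEEPARstart{F}{inite-state} channels (FSCs) \cite{Gallager} describe communication in which past transmissions affect the present one through a state. Their feedback capacity is generally characterized by limits of multi-letter expressions \cite{TM,PWG}, and this remains so when the encoder observes the state \cite{SSP2}. Single-letter formulas are known for special families. Chen and Berger \cite{CB} found one for channels whose state is a function of the output, under strong irreducibility and aperiodicity assumptions. A formula of the same kind holds when both terminals observe the state and every stationary policy makes the state process irreducible \cite{TM,CYT}.

Shemuel, Sabag and Permuter \cite{SSP} introduced NOST channels, whose state is a noisy version of the previous output. They determined the feedback capacity with and without causal state information (CSI) at the encoder. Their only assumption is connectivity, meaning that suitable inputs can lead from any output to any other. The case in which the state equals the output is surveyed, with a short converse, in \cite[Th.~4.2]{Survey}, and it is the starting point of \cite{ZCW}.

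The proof in \cite{SSP} has to overcome two difficulties. First, an optimal input distribution may split the outputs into several closed classes. It is therefore modified, class by class, until the stationary distribution is unique. The message is then split among $|\cY|$ codes for memoryless channels, which are multiplexed and used for random lengths of time. Second, an encoder with CSI may use the entire state history. The converse handles this with the functional representation lemma, two inductive lemmas and three successive auxiliary random variables (RVs). A second derivation of the formula without CSI, in an appendix of \cite{SSP}, needs the same modification of the optimizer as well as the multi-letter coding theorem of \cite{PWG}.

In this paper, we avoid both difficulties. For the achievability, a nearly optimal distribution is enough. Stationary joint distributions form a convex set with a strictly positive member, so a small perturbation makes the output process irreducible. A single random codebook then works, with no classification of outputs, no rate-splitting and no appeal to another coding theorem. For the converse, we substitute everything except the current state into the encoder. What remains is a map from states to inputs, and this map is already the required auxiliary RV. The two settings differ only in which maps are allowed, so they are proved together.

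The individual tools are classical. Maps from states to inputs, and their use in a converse, are due to Shannon \cite{Shannon58}. The time-averaging and compactness step is that of \cite[Lemma~4]{SSP}; it is the occupation-measure argument for Markov decision processes, which is also applied to channels in \cite{CYT}. Perturbing to a positive occupation measure is familiar from communicating decision processes \cite{RV}. The error analysis is the information-density method of Feinstein and Shannon \cite{Feinstein,Shannon57}, which was extended to feedback in \cite{TM}. Our contributions are the short proof that these tools give in combination, and the correction of the cardinality bound.

Section~\ref{sec:def} describes the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:example} gives the counterexample to the original cardinality bound. Section~\ref{sec:proofs} contains the proofs; the capacity formulas are proved in full in Sections~\ref{sub:common}--\ref{sub:ach}. Section~\ref{sec:concl} closes with an open question.

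\section{Problem Definition}
\label{sec:def}
\subsection{Notation}
All alphabets are finite, and logarithms are to base $2$. We write $Y_i^j=(Y_i,\dots,Y_j)$, $Y^j=Y_1^j$ and $[i:j]=\{i,\dots,j\}$. A prime marks the value of an output or a state just before a channel use. PMF stands for probability mass function.

\subsection{The Communication Setup}
A NOST channel with input, output and state alphabets $\cX,\cY,\cS$ obeys
\begin{align}
\Pr(y_i,s_i|x^i,s_0^{i-1},y^{i-1},m)=Q(y_i|x_i,s_{i-1})\,Q(s_i|y_i). \label{eq:law}
\end{align}
The message $M$ is uniform on $[1:\lceil 2^{nR}\rceil]$. The initial state $S_0$ is independent of $M$ and has an arbitrary distribution. The decoder estimates $M$ from $Y^n$, and $P_e^{(n)}$ denotes its average probability of error. There are two kinds of encoders.

\subsubsection{Setting I -- No CSI}
The input at time $i$ is $X_i=x_i(M,Y^{i-1})$.

\subsubsection{Setting II -- CSI at the Encoder}
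The input at time $i$ is $X_i=x_i(M,S_0^{i-1},Y^{i-1})$.

\smallskip
The feedback capacities of the two settings, $C_{\text{FB}}$ and $C_{\text{FB-CSI}}$, are the suprema of the rates $R$ at which some sequence of codes has $P_e^{(n)}\to0$. Let
\begin{align}
Q(y|x,y')\triangleq\sum_{s'}Q(s'|y')\,Q(y|x,s'). \nn
\end{align}
The following is the condition of \cite[Def.~1]{SSP}, written in terms of a graph.

\begin{definition}[Connectivity]
\label{def:conn}
Draw an edge $y'\to y$ whenever $Q(y|x,y')>0$ for some $x$. The channel is \emph{connected} if this directed graph on $\cY$ is strongly connected.
\end{definition}

\section{Main Results}
\label{sec:main}
Theorems~\ref{th:one} and~\ref{th:two} are the capacity formulas of \cite[Ths.~1 and~3]{SSP}. In each, $\pi$ is a stationary distribution of the induced output kernel $P(y|y')$. If there are several, the maximum also ranges over $\pi$.

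\subsection{Setting I -- No CSI}
\begin{theorem}[Feedback Capacity without CSI]
\label{th:one}
Every connected NOST channel satisfies
\begin{align}
C_{\text{\rm FB}}=\max_{P(x|y')}I(X;Y|Y'), \label{eq:one}
\end{align}
where $(Y',X,Y)\sim\pi(y')P(x|y')Q(y|x,y')$.
\end{theorem}

\subsection{Setting II -- CSI at the Encoder}
\begin{theorem}[Feedback Capacity with CSI]
\label{th:two}
Every connected NOST channel satisfies
\begin{align}
C_{\text{\rm FB-CSI}}=\max_{P(u|y'),\,f}I(U;Y|Y'), \label{eq:two}
\end{align}
where $\cU$ ranges over finite sets, $f:\cU\times\cS\to\cX$, and $(Y',U,Y)\sim\pi(y')P(u|y')P_f(y|u,y')$ with
\begin{align}
P_f(y|u,y')\triangleq\sum_{s'}Q(s'|y')\,Q(y|f(u,s'),s'). \nn
\end{align}
\end{theorem}

\subsection{The Maximizing Distribution}
The next theorem describes a maximizer. It is not used in the proof of the two formulas.

\begin{theorem}[Cardinality and Stationary Distribution]
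\label{th:card}
Let the channel be connected, and put $K\triangleq\min\{(|\cX|-1)|\cS|+1,\ |\cY|\}$.
\begin{enumerate}[label=(\roman*)]
\item The maximum in \eqref{eq:two} is attained with $|\cU|\le\min\{|\cX|^{|\cS|},\ K|\cY|\}$.
\item If maps $f(u,s',y')$ are allowed in \eqref{eq:two}, the maximum is unchanged and is attained with $|\cU|\le K$.
\item In \eqref{eq:one}, in (i) and in (ii), the maximizer can be chosen so that its output kernel has a unique stationary distribution.
\end{enumerate}
\end{theorem}

Part (iii) is the uniqueness property of \cite[Lemmas~1 and~2]{SSP}. Part (i) is the one point at which our statements depart from \cite{SSP}, where \eqref{eq:two} is asserted with
\begin{align}
|\cU|\le L\triangleq\min\big\{|\cX|^{|\cS|},\ (|\cX|-1)|\cS||\cY|+1,\ (|\cY|-1)|\cY|+1\big\}. \label{eq:L}
\end{align}
For maps $f(u,s')$ this assertion is false, as the next section shows. However, each of the three terms in \eqref{eq:L} is at least $K$. By (ii), the bound \eqref{eq:L} thus becomes valid once $f$ may also depend on $y'$, which the encoder knows from the feedback.

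\section{Example}
\label{sec:example}
We construct a connected channel with $L=13$ for which every maximizer of \eqref{eq:two} has $|\cU|\ge16$. Let $\cY=\mathbb Z_4$, $\cX=\mathbb Z_4\times\mathbb Z_4$ and $\cS=\mathbb Z_4\cup\{e\}$, so that $L=\min\{16^5,301,13\}$. Define four PMFs on $\mathbb Z_4$ by
\begin{align}
N_0=\tfrac1{10}(7,2,1,0),\quad N_1=\tfrac1{10}(7,2,0,1),\quad N_2=\tfrac1{10}(7,1,2,0),\quad N_3=\tfrac1{10}(7,1,0,2), \nn
\end{align}
and let $N_{(a,b)}(y)\triangleq N_b(y-a)$. The sixteen PMFs $N_{(a,b)}$ are distinct and have a common entropy $h$. The state is the output, erased with probability one half: $Q(s|y)=\frac12$ for $s\in\{y,e\}$. The output law is
\begin{align}
Q(y|(a,b),s')=\begin{cases}N_{(a,s')}(y),&s'\ne e,\\ N_{(a,b)}(y),&s'=e.\end{cases} \nn
\end{align}
In every state, the input $(a,b)$ produces the output $a$ with probability $0.7$, so the channel is connected.

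Fix $f$, $u$ and $y'$, and let $a$ be the first coordinate of the input that $u$ assigns to the state $s'=y'$. Then
\begin{align}
P_f(\cdot|u,y')=\tfrac12N_{(a,y')}+\tfrac12N_{f(u,e)}. \nn
\end{align}
By strict concavity, this PMF has entropy at least $h$, with equality only if $f(u,e)=(a,y')$. Hence $I(U;Y|Y')\le2-h$. Equality is attained by $U=X=(A,Y')$, with $A$ uniform and independent of $Y'$.

Now consider any maximizer. It has $H(Y|Y')=2$ and $H(Y|U,Y')=h$. By the first equality, $Y$ is uniform and independent of $Y'$, and by stationarity $Y'$ is uniform too. By the second, every $u$ with $P(u|y')>0$ satisfies $f(u,e)=(a,y')$ and $P_f(\cdot|u,y')=N_{(a,y')}$ for some $a$. For each $y'$, all four values of $a$ must occur, since a missing value would give $\Pr(Y=a|Y'=y')\le0.2<\frac14$. Thus $f(\cdot,e)$ takes all sixteen values, and $|\cU|\ge16$.

The maximum restricted to $|\cU|\le13$ is attained, by compactness, so it is strictly below the capacity. Since $K|\cY|=16$ here, the example meets Theorem~\ref{th:card}(i) with equality.

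\section{Proofs}
\label{sec:proofs}
We first put Theorems~\ref{th:one} and~\ref{th:two} in a common form, and then prove the converse and the achievability. Theorem~\ref{th:card} is proved last. We use the following textbook result \cite[Secs.~1.7 and~1.10]{Norris}, which does not require aperiodicity.

\begin{fact}
\label{fact:erg}
An irreducible Markov chain on a finite set has a unique stationary distribution, and this distribution is strictly positive. From any initial distribution, the time average of a real function of the chain converges almost surely to its stationary mean.
\end{fact}

\subsection{A Common Form of Theorems \ref{th:one} and \ref{th:two}}
\label{sub:common}
A \emph{strategy} is a map $v:\cS\to\cX$. Let $\cV$ be the set of constant strategies in Setting~I, and the set of all strategies in Setting~II. Define
\begin{align}
W(y|v,y')\triangleq\sum_{s'}Q(s'|y')\,Q(y|v(s'),s'). \label{eq:W}
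\end{align}
For a PMF $P$ on $\cY\times\cV$, let $(Y',V,Y)\sim P(y',v)W(y|v,y')$, and put
\begin{align}
J(P)\triangleq I(V;Y|Y'),\qquad \cD\triangleq\{P:P_{Y'}=P_Y\},\qquad C^*\triangleq\max_{P\in\cD}J(P). \nn
\end{align}
The condition $P\in\cD$ says that $P_{Y'}$ is stationary for the output kernel. The set $\cD$ is nonempty, compact and convex, and $J$ is continuous.

In Setting~I, $C^*$ is the right-hand side of \eqref{eq:one}. In Setting~II, it is the right-hand side of \eqref{eq:two}: the choice $U=V$ is allowed there, and replacing any $U$ by the strategy $V=f(U,\cdot)$ changes neither the output kernel nor the conditional mutual information. It remains to show that the capacity equals $C^*$.

\begin{lemma}
\label{lem:W}
Fix a code and $i\in[2:n]$, and let $Z_i\triangleq(M,S_0^{i-2},Y^{i-1})$. Let $V_i\in\cV$ be the strategy obtained by substituting $Z_i$ into the encoder $x_i$ and leaving $s_{i-1}$ free. Then
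\begin{align}
\Pr(Y_i=y|Z_i)=W(y|V_i,Y_{i-1}). \nn
\end{align}
\end{lemma}
\begin{proof}
The inputs $X^{i-1}$ are functions of $Z_i$. Hence, by \eqref{eq:law} at time $i-1$, the law of $S_{i-1}$ given $Z_i$ is $Q(s'|Y_{i-1})$. Given also $S_{i-1}=s'$, the input is $V_i(s')$, so $Y_i$ has law $Q(y|V_i(s'),s')$. Summing over $s'$ gives \eqref{eq:W}.
\end{proof}

\subsection{Proof of Converse}
\label{sub:conv}
Consider codes of rate $R$ with $P_e^{(n)}\to0$. For the $n$th code, let $T$ be uniform on $[2:n]$ and independent of everything else. Put $(Y',V,Y)\triangleq(Y_{T-1},V_T,Y_T)$, and let $P_n$ be the PMF of $(Y',V)$. Then
\begin{align}
(1-P_e^{(n)})nR-1-\log|\cY|
&\stackrel{(a)}\le\sum_{i=2}^n I(M;Y_i|Y^{i-1}) \nn\\
&\stackrel{(b)}\le\sum_{i=2}^n\big[H(Y_i|Y_{i-1})-H(Y_i|Z_i)\big] \nn\\
&\stackrel{(c)}=(n-1)\big[H(Y|Y',T)-H(Y|V,Y')\big] \nn\\
&\stackrel{(b)}\le(n-1)J(P_n), \label{eq:conv}
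\end{align}
where
\begin{enumerate}[label=(\alph*)]
\item uses Fano's inequality, the chain rule and $I(M;Y_1)\le\log|\cY|$;
\item holds because conditioning cannot increase entropy;
\item holds by Lemma~\ref{lem:W}, which shows that $Y$ has law $W(\cdot|V,Y')$ given $(T,Z_T)$, and hence also given $(V,Y')$.
\end{enumerate}
The marginals telescope: $P_{Y'}-P_Y=(P_{Y_1}-P_{Y_n})/(n-1)\to0$. By compactness, a subsequence of $(P_n)$ therefore converges to some $P\in\cD$. Dividing \eqref{eq:conv} by $n$ and passing to the limit along it gives $R\le J(P)\le C^*$. \qed

\subsection{Proof of Achievability}
\label{sub:ach}
We may assume $C^*>0$. Fix $0<R<\gamma<C^*$.

\emph{Choice of distribution:} Since $\cV$ contains the constant strategies, any strictly positive $P(v|y')$ induces an output kernel that is positive on every edge of Definition~\ref{def:conn}, and hence irreducible. In particular, by Fact~\ref{fact:erg}, uniform strategies together with their stationary output distribution give a strictly positive $P^\circ\in\cD$. Let $P^*\in\cD$ attain $C^*$, and set
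\begin{align}
P\triangleq(1-\epsilon)P^*+\epsilon P^\circ\in\cD, \nn
\end{align}
with $\epsilon>0$ so small that $J(P)>\gamma$. This $P$ is strictly positive, so its output kernel $P(y|y')$ is irreducible.

\emph{Code construction:} Draw strategies $C_i(m,y')\sim P(v|y')$ independently for all messages $m$, times $i\in[2:n]$ and outputs $y'$. The encoder sends a fixed letter at time $1$. At time $i\ge2$, it applies $V_i=C_i(M,Y_{i-1})$ to $S_{i-1}$; in Setting~I this requires no CSI. The decoder selects a message $m$ that maximizes
\begin{align}
\Lambda_m\triangleq\prod_{i=2}^n\frac{W\big(Y_i\,|\,C_i(m,Y_{i-1}),Y_{i-1}\big)}{P(Y_i|Y_{i-1})}. \nn
\end{align}
The denominators are almost surely positive, since $W(y|v,y')>0$ implies $P(y|y')>0$.

\emph{Error probability:} Average over the codebook and condition on $M=m$. For $\tilde m\ne m$, the strategies of $\tilde m$ are independent of $Y^n$. Given $Y^n$, the factors of $\Lambda_{\tilde m}$ are thus independent, and each has mean $1$ because $\sum_vP(v|y')W(y|v,y')=P(y|y')$. Hence $\mathbb E\Lambda_{\tilde m}=1$. There are at most $2^{nR}$ such $\tilde m$, so Markov's inequality and the union bound give
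\begin{align}
\Pr(\text{error})\le\Pr(\Lambda_m\le2^{n\gamma})+2^{nR}\,2^{-n\gamma}. \label{eq:err}
\end{align}

The strategies drawn for time $i$ are independent of $(V_2^{i-1},Y^{i-1})$. By Lemma~\ref{lem:W}, applied to each realization of the codebook,
\begin{align}
\Pr(V_i=v,Y_i=y\,|\,V_2^{i-1},Y^{i-1})=P(v|Y_{i-1})\,W(y|v,Y_{i-1}). \nn
\end{align}
So the triples $(Y_{i-1},V_i,Y_i)$ form a Markov chain on the support of $P(y',v)W(y|v,y')$, with initial law and transitions that do not depend on $m$ or $n$. This PMF is stationary for the chain because $P\in\cD$. The chain is irreducible, since the output can reach any $y'$, after which any triple $(y',v,y)$ in the support can occur. By Fact~\ref{fact:erg},
\begin{align}
\frac1n\log\Lambda_m\longrightarrow\mathbb E_P\left[\log\frac{W(Y|V,Y')}{P(Y|Y')}\right]=J(P)>\gamma \nn
\end{align}
in probability. The right-hand side of \eqref{eq:err}, which is the same for all $m$, thus tends to zero. For each $n$, some codebook performs at least as well as the average, so $R$ is achievable. This proves Theorems~\ref{th:one} and~\ref{th:two}. \qed

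\begin{remark}
If $T$ instead selects one of two PMFs on $\cY\times\cV$, the last step of \eqref{eq:conv} says that $J$ is concave. Since $\cD$ is a polytope, this also gives the convex programs of \cite[Ths.~2 and~4]{SSP}.
\end{remark}

\subsection{Proof of Theorem \ref{th:card}}
Among the maximizers of $J$ on $\cD$, choose $P$ with the smallest support. Call a real array $\Delta(y',v)$ a \emph{free direction} if it vanishes off the support of $P$ and, on the interval of those $t$ for which $P+t\Delta\ge0$, we have $P+t\Delta\in\cD$ and $J(P+t\Delta)$ is affine in $t$.

Every free direction is zero. Otherwise, since its entries sum to zero, the interval is compact and has $0$ in its interior. An affine function with an interior maximum is constant, so an endpoint would give a maximizer with smaller support.

\emph{Number of strategies:} Fix $y'$ and an input $x_0$. By \eqref{eq:W}, the vectors $W(\cdot|v,y')\in\mathbb R^{\cY}$ lie in the span of $Q(\cdot|x_0,y')$ and the $(|\cX|-1)|\cS|$ differences $Q(\cdot|x,s')-Q(\cdot|x_0,s')$, $x\ne x_0$. This span has dimension at most $K$. If more than $K$ strategies had $P(y',v)>0$, they would satisfy a nontrivial relation
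\begin{align}
\sum_v\Delta(y',v)\,W(\cdot|v,y')=0. \nn
\end{align}
Set $\Delta=0$ elsewhere. Along $P+t\Delta$ the joint law of $(Y',Y)$ is fixed, and $H(Y|V,Y')$ is affine in $t$. So $\Delta$ would be a nonzero free direction. Hence at most $K$ strategies are used after each $y'$.

\emph{Stationary distribution:} Let $\pi=P_{Y'}$ have support $\cB$. For $y'\notin\cB$ we may define $P(v|y')$ as we wish. Let it be concentrated on one constant strategy that, with positive probability, follows the first edge of a shortest path to $\cB$. The set $\cB$ is closed under the output kernel, because $\pi$ is stationary, and it is now reachable from every output. Outputs outside $\cB$ are therefore transient, and any stationary distribution $\pi'$ is supported in $\cB$. Put
\begin{align}
\Delta(y',v)=\big(\pi'(y')-\pi(y')\big)P(v|y'). \nn
\end{align}
Along $P+t\Delta$ the conditional PMF $P(v|y')$ is fixed and $\pi+t(\pi'-\pi)$ is stationary, so $\Delta$ is a free direction. Hence $\pi'=\pi$.

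For (i), let $\cU$ be the set of all strategies used after some output. For (ii), number the strategies used after each $y'$ by elements of $[1:K]$, and let $f(u,\cdot,y')$ be the $u$th of them, giving unused numbers probability zero. Such maps cannot increase the maximum, because $V=f(U,\cdot,Y')$ again has the same output kernel and $I(V;Y|Y')=I(U;Y|Y')$. Both constructions keep the output kernel above, and the uniqueness argument applies in either setting, which proves (iii). \qed

\section{Conclusions and Further Work}
\label{sec:concl}
Both feedback capacity formulas for connected NOST channels follow from one identity for the strategy channel $W$, a time average and a single random codebook. Connectivity enters their proof only to make the output kernel of a strictly positive distribution irreducible.

The example refutes the third term of \eqref{eq:L}, and Theorem~\ref{th:card} replaces that term by $|\cY|^2$. We have not determined whether the second term of \eqref{eq:L}, taken alone, is a valid bound for maps $f(u,s')$. Theorem~\ref{th:card} gives $(|\cX|-1)|\cS||\cY|+|\cY|$ in its place.

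\end{document}
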